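\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathinner{.\,.}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{example}{\par\medskip\noindent{\em Example:\ }}{\par\medskip}

\begin{document}

\title{On the Approximation Ratio of Lempel-Ziv,\\ via a Random Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lempel-Ziv parse of a text of length $n$ is the smallest one whose phrases
are copied from the left. Navarro, Ochoa, and Prezza proved that its size is
$z=O(b\log(n/b))$, where $b$ is the size of the smallest parse that may copy in
both directions. Their proof builds a grammar by locally consistent parsing.
The simplest alternative known to us is a packing argument, which surrounds
every Lempel-Ziv phrase with many distinct substrings. In this paper we give a
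proof that needs neither. We cut the text along a randomly shifted grid and
keep halving the blocks that do not occur earlier. A substring of length $k$
has only one leftmost occurrence, and this is a block with probability $1/k$.
It follows at once that $z\le(b+1)(1+\lceil\log_2(n/b)\rceil)$, where the
leading constant is $1$. The same proof applies to the lex-parse and to the
optimal parse under any extensible order. We also include a short proof that
the bound is asymptotically tight.
\end{abstract}

\section{Introduction}

A repetitive text is compressed by cutting it into phrases and replacing each
phrase with a pointer to another occurrence. If pointers may go in either
direction, we have a {\em bidirectional scheme} \cite{SS82}, whose minimum size
$b$ is NP-hard to find \cite{Gal82}. If they must go to the left, the minimum
size $z$ is attained by the greedy parse of Lempel and Ziv \cite{LZ76}. The
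price of this restriction was determined by Navarro, Ochoa, and Prezza
\cite{NOP21}, extending a conference paper by Gagie, Navarro, and Prezza
\cite{GNP18}. Their main theorem is that $z=O(b\log(n/b))$ on every text of
length $n$, and they match it with texts where $z=\Omega(b\log n)$. For the
upper bound, they carry a bidirectional scheme through rounds of locally
consistent parsing, bound the resulting run-length grammar with an amortized
argument, and convert the grammar into a parse.

A shorter route goes through the number $d_k$ of distinct substrings of length
$k$, and the measure $\delta=\max_k d_k/k$. It is easy to see that
$\delta=O(b)$ \cite{KP18,CEKNP21}. The substantial part is a lemma of
Raskhodnikova et al.~\cite[Lem.~3]{RRRS13}, which gives
$z\le 4(\delta\log(n/\delta)+\delta)$ \cite[Lem.~II.2]{KNP23}. This is the
simplest proof we know of, and its most compact form we have seen is that of
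Stucky-Mack \cite[Lem.~3]{SM26}. It is a packing argument. One groups the
greedy phrases by length, extends each phrase to a leftmost occurrence, and
surrounds it with a number of longer windows proportional to its length. One
then checks that these windows are leftmost occurrences too, that different
phrases of a group receive different windows, and that few phrases have windows
falling off the text. Kociumaka et al.~\cite{KNP23} use a similar packing to
bound the size of {\em block trees} \cite{BCG21}, which recursively halve the
blocks of a fixed grid.

In this paper we show that the packing argument can be dropped altogether. We
halve blocks as block trees do, but we first shift the grid at random. The
analysis is then a single observation: {\em there are $d_k$ leftmost
occurrences of length $k$, and each is a block with probability $1/k$}. Hence
we expect to halve at most $d_k/k<b$ full blocks of length $k$. We never look
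at the surroundings of a block, never compare substrings of different lengths,
and have no disjointness to verify. Since the constant lost in the packing
disappears with it, the bound also improves, to
\[
z~\le~(b+1)\,\bigl(1+\lceil\log_2(n/b)\rceil\bigr).
\]
The complete proof consists of Lemma~\ref{lem:count} and
Theorem~\ref{thm:main}, and relies only on the definitions.

The lemma is the known bound on $d_k$ \cite{KP18,CEKNP21}, and the halving is
taken from block trees. Averaging over the shifts of a grid is a classical
device in geometric approximation \cite{HM85,Aro98}, and expectations over
leftmost occurrences also appear in the analysis of the randomized grammars of
Kociumaka et al.~\cite{KNP23}. Our contribution is to use the shift in place of
the packing argument, which to our knowledge has not been done before.

We then prove the matching lower bound, with a short arrangement of known ideas
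on Fibonacci words. Finally, we show that our upper bound holds, with the same
proof, for the lex-parse and the other parses under extensible orders that
Navarro et al.\ bound through their grammar. We do not reprove their bound on
the size of that grammar, which none of these results now needs.

\section{Basic Concepts}

\begin{table}[t]
\caption{Notation.}
\begin{center}
\begin{tabular}{l|l}
Symbol & Meaning \\
\hline
$T$, $n$ & The text and its length \\
$d_k$ & Number of distinct substrings of length $k$ in $T$ \\
$b$ & Least size of a bidirectional scheme for $T$ \\
$z$ & Least size of a left-to-right parse of $T$ \\
$u$, $v$ & Least size of an ordered parse, and of a lexicographic parse \\
$F_k$, $f_k$ & The $k$th Fibonacci word and its length \\
\hline
\end{tabular}
\end{center}
\label{tab:notation}
\end{table}

We use the measures as defined by Navarro et al.~\cite{NOP21}; see
Table~\ref{tab:notation}. Inside asymptotic notation, $\log x$ stands as usual
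for $\max(1,\log_2 x)$.

\subsection{Strings and Leftmost Occurrences $(d_k)$}

The {\em text} is any nonempty string $T[1\dd n]$, over any alphabet; it may or
may not end with a special terminator. We write $T[p\dd q]=T[p]\cdots T[q]$ and
$T[p\dd]=T[p\dd n]$. We call $T[p\dd q]$ a {\em leftmost occurrence} if no
occurrence of the same string starts before $p$. Every substring has exactly
one, so the number of leftmost occurrences of length $k$ is the number $d_k$ of
distinct substrings of length $k$.

A {\em parse} cuts $T$ into nonempty {\em phrases}, and its {\em size} is their
number. A {\em boundary} is the gap between two consecutive phrases. An
occurrence {\em crosses} a boundary if it has symbols on both sides of it.

\subsection{Bidirectional Schemes $(b)$}

In a {\em bidirectional scheme} \cite{SS82}, every phrase is either a single
{\em explicit} symbol or a copy of another occurrence of the same string, its
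{\em source}. For a position $p$ in a copied phrase, let $f(p)$ be the
corresponding position in the source. The scheme must be decodable: every chain
$p,f(p),f(f(p)),\ldots$ must end at an explicit symbol. The least size of such
a scheme is $b\le n$.

\begin{example}
The text $T=0100101001001$ has the scheme
$01001|010010|\underline{0}|\underline{1}$, with explicit symbols underlined.
The sources of the first two phrases are $T[9\dd 13]$ and $T[1\dd 6]$. The
chain $1,9,4,12$ tells us that $T[1]=0$.
\end{example}

\subsection{Lempel-Ziv Parsing $(z)$}

A parse is {\em left-to-right} if every phrase is a single symbol or has an
occurrence starting earlier, possibly overlapping it. In other words, no phrase
of length $2$ or more is a leftmost occurrence. The least size of such a parse
is $z$, and the greedy Lempel-Ziv parse attains it \cite[Thm.~1]{LZ76}.

\begin{example}
The Lempel-Ziv parse of our text is $0|1|0|010|10010|01$, so $z=6$.
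\end{example}

\section{Upper Bounds} \label{sec:upper}

In this section we prove that $z=O(b\log(n/b))$. The bidirectional scheme is
used only in the following known count \cite{KP18,CEKNP21}.

\begin{lemma} \label{lem:count}
For every $k\ge 2$, it holds that $d_k\le(b-1)(k-1)$.
\end{lemma}
\begin{proof}
Fix a scheme of size $b$ and an occurrence of a substring of length $k$. As
long as the occurrence lies inside one phrase, which is a copied one because
$k\ge2$, move it to the source. Its starting position follows a chain of $f$,
so the process ends, at an occurrence that crosses a boundary. There are $b-1$
boundaries, and each is crossed by at most $k-1$ occurrences of length $k$.
\end{proof}

\begin{theorem} \label{thm:main}
Every text satisfies
$z\le(b+1)\bigl(1+\lceil\log_2(n/b)\rceil\bigr)$, and thus $z=O(b\log(n/b))$.
\end{theorem}
\begin{proof}
Let $h=\lceil\log_2(n/b)\rceil$ and choose $s\in[0\dd 2^h-1]$ uniformly at
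random. For $k=1,2,4,\ldots,2^h$, the {\em $k$-blocks} are the nonempty pieces
obtained by cutting $T$ after every position congruent to $s$ modulo $k$.

Start with the parse into $2^h$-blocks, which has at most $b+1$ phrases because
$n\le b\,2^h$. Then, in rounds $k=2^h,\ldots,4,2$, replace every $k$-block of
the current parse that is a leftmost occurrence by the one or two
$(k/2)$-blocks it consists of. Each final phrase is a single symbol or is not a
leftmost occurrence, so we obtain a left-to-right parse.

Each replacement adds at most one phrase. All the $k$-blocks have length $k$,
except possibly the first and the last. There are $d_k$ leftmost occurrences
$T[p\dd p+k-1]$ of length $k$, and each is a $k$-block only if
$s\equiv p-1\pmod k$, which has probability $1/k$. By Lemma~\ref{lem:count},
the expected number of phrases added in round $k$ is then at most
\[
2+d_k/k~\le~b+1.
\]
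After the $h$ rounds, the expected size of the parse is at most $(b+1)(1+h)$.
Its size is never below $z$, so the bound follows.
\end{proof}

\begin{example}
Let us run the construction on our text with $h=2$ and $s=1$. The two rounds
are
\[
0|1001|0100|1001 ~~\longrightarrow~~ 0|10|01|0100|1001
~~\longrightarrow~~ 0|1|0|01|0100|1001 .
\]
The $d_4=5$ leftmost occurrences of length $4$ start at positions $1$ to $5$,
and each is a $4$-block for exactly one shift. The shifts $s=0,1,2,3$ yield
parses of sizes $8,6,7,7$, respectively.
\end{example}

If we skip Lemma~\ref{lem:count} and leave $h\ge0$ free, the proof shows that
\[
z~\le~\left\lceil\frac{n}{2^h}\right\rceil+1+
\sum_{j=1}^{h}\left(2+\frac{d_{2^j}}{2^j}\right).
\]
With $h=\lceil\log_2(n/\delta)\rceil$ this gives
$z\le(\delta+2)(1+\lceil\log_2(n/\delta)\rceil)$. We thus recover the bound
$z=O(\delta\log(n/\delta))$ \cite{RRRS13,KNP23} as well, now with leading
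constant $1$.

\section{Lower Bounds} \label{sec:lower}

In this section we show that Theorem~\ref{thm:main} is asymptotically tight.
Like Navarro et al.~\cite{NOP21}, we use Fibonacci words, but we do not go
through the Burrows-Wheeler transform. The ingredients are known. The scheme
below is a variant of the four-phrase scheme in their appendix, arranged so
that $f$ is a single rotation. The leftmost occurrences we exhibit are the
singular words of Wen and Wen \cite{WW94}, which Fici \cite{Fic15} relates to
Lempel-Ziv. We derive both from one classical fact (see, e.g., Pirillo
\cite{Pir97}), which we also prove.

\begin{definition}
The {\em Fibonacci words} are $F_1=1$, $F_2=0$, and $F_j=F_{j-1}F_{j-2}$ for
$j\ge3$. We write $f_j=|F_j|$ and, for $j\ge 3$, $G_j=F_{j-2}F_{j-1}$.
\end{definition}

\begin{lemma} \label{lem:near}
For every $j\ge3$, the first position where $F_j$ and $G_j$ differ is $f_j-1$.
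\end{lemma}
\begin{proof}
This holds for $F_3=01$ and $G_3=10$. If it holds for $j$, then
$F_{j+1}=F_{j-1}G_j$ and $G_{j+1}=F_{j-1}F_j$ first differ at position
$f_{j-1}+f_j-1=f_{j+1}-1$.
\end{proof}

\begin{theorem} \label{thm:lower}
For every $k\ge6$, the binary text $T=F_k$ has $b\le4$ and $z\ge\log_2 n$.
Thus, $z=\Omega(b\log n)$ on this family.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:near}, $T$ agrees with its rotation
$G_k=T[f_{k-1}+1\dd n]\,T[1\dd f_{k-1}]$ on the first $n-2$ positions. We can
therefore copy $T[1\dd f_{k-2}]$ from $T[f_{k-1}+1\dd n]$, copy
$T[f_{k-2}+1\dd n-2]$ from $T[1\dd f_{k-1}-2]$, and make the last two symbols
explicit. In both copies, $f(p)\equiv p+f_{k-1}\pmod n$. Consecutive Fibonacci
numbers are coprime, so adding $f_{k-1}$ repeatedly visits every residue modulo
$n=f_k$. Every chain then reaches an explicit symbol, and $b\le4$.

Now fix $4\le j<k$ and let $\ell=f_{j-1}\ge2$. Both $F_j$ and
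$F_{j+1}=F_{j-1}G_j$ are prefixes of $T$, so by Lemma~\ref{lem:near} the least
$i$ with $T[i]\ne T[i+\ell]$ is $f_j-1$. Slide a window of length $\ell$ along
$T$. When its start moves from $i$ to $i+1$, it loses $T[i]$ and gains
$T[i+\ell]$, so its number of $1$s changes for the first time when the start
reaches $f_j$. Hence that window, $T[f_j\dd f_{j+1}-1]$, is a leftmost
occurrence.

None of these $k-4$ disjoint windows can lie inside a phrase of a left-to-right
parse, as it would then occur earlier. Each thus crosses a boundary of its own,
and $z\ge k-3$. Finally, $n=f_k\le2^{k-3}$, because $f_6=8$ and
$f_{j+1}\le2f_j$.
\end{proof}

Appending a terminator adds one explicit symbol to the scheme and preserves the
windows, so the separation holds for terminated texts too. It also extends to
larger $b$ by the usual device of concatenating $m$ copies of $F_k$ over
disjoint alphabets (cf.~\cite{KNP23}). This text has $2m\le b\le4m$, since
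every distinct symbol must be explicit somewhere, and it contains $m(k-4)$ of
our windows. As $n/b\le f_k\le 2^{k-3}$, we obtain
$z\ge m(k-4)=\Omega(b\log(n/b))$.

\section{Ordered and Lexicographic Parses} \label{sec:ordered}

In this section we extend Theorem~\ref{thm:main} to the ordered parses of
Navarro et al. Our count used only that each substring has a single occurrence
that cannot be copied; where that occurrence lies played no role.

\begin{definition}[\cite{NOP21}]
Let $\prec$ be a strict total order on the suffixes of $T$. A parse is
{\em ordered} if every phrase $T[p\dd p+\ell-1]$ is an explicit symbol or has a
source $T[q\dd q+\ell-1]$, possibly overlapping it, with
$T[q+j\dd]\prec T[p+j\dd]$ for all $0\le j<\ell$. The order is
{\em extensible} if, for all $p,q<n$, the conditions $T[q\dd]\prec T[p\dd]$ and
$T[q]=T[p]$ imply $T[q+1\dd]\prec T[p+1\dd]$.
\end{definition}

We call $u$ the least size of an ordered parse under $\prec$. The lexicographic
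order is extensible, since removing a common first symbol does not affect a
comparison. In that case $u$ is called $v$, and it is the size of the
{\em lex-parse} \cite{NOP21}.

\begin{theorem} \label{thm:ordered}
Under every extensible order,
$u\le(b+1)\bigl(1+\lceil\log_2(n/b)\rceil\bigr)$. In particular,
$v=O(b\log(n/b))$.
\end{theorem}
\begin{proof}
Among the occurrences of a substring, call {\em least} the one whose suffix is
smallest under $\prec$. By extensibility, applied symbol by symbol, it is an
admissible source for each of the others. There are $d_k$ least occurrences of
length $k$. The proof of Theorem~\ref{thm:main}, with ``least'' in place of
``leftmost'', then builds an ordered parse with the same bound on its expected
size.
\end{proof}

\section{Conclusions}

We have shown that the approximation ratio of Lempel-Ziv follows from two
counts: a text has fewer than $bk$ distinct substrings of length $k\ge2$, and a
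randomly shifted grid of spacing $k$ aligns with a fraction $1/k$ of their
leftmost occurrences on average. This removes both the grammar of the original
proof and the packing argument of the alternative one, lowers the leading
constant to $1$, and covers all extensible orders at once.

The texts of Section~\ref{sec:lower} match our bound only up to a constant
factor. We do not know whether $z$ can reach $(1-o(1))\,b\log_2(n/b)$ when both
$b$ and $n/b$ grow. It would also be interesting to find an equally short proof
of the $O(b\log(n/b))$ bound for run-length grammars \cite{NOP21}. Our parse
does not directly give one, because its sources need not be unions of phrases.

\end{document}
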